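\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SR}{SR}

\begin{document}

\title{Time locks and the classification of degree spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the degree spectra of countable structures that contain the hyperimmune degrees. An upward closed class containing these degrees is a degree spectrum if and only if it is $\Sigma^1_1$ and membership of $X$ in it is a $\Sigma^0_3$ property of the $\omega_1^{\mathrm{CK}}$th jump of $X$. In particular, every such $\Delta^1_1$ class is a degree spectrum. The same criterion holds under a weaker hypothesis, which is also met by the non-arithmetic and the non-hyperarithmetic degrees. We further determine which classes of hyperimmune-free degrees are cut out by structures that do not have high Scott rank. One application is a structure with a copy in every degree except $\mathbf{0}$ and a single non-hyperarithmetic degree. The proofs use a new device, the time lock, which recovers from a copy of a structure information that is absent from its isomorphism type.
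\end{abstract}

\section{Introduction}

A countable group, field, or graph can be presented on the natural numbers in many ways, and the presentations need not be equally hard to compute. Computable structure theory measures the difficulty that belongs to the isomorphism type of a structure $\mc{M}$ by its \emph{degree spectrum}
\[ \Spec(\mc{M}) = \{ X \subseteq \N : X \text{ computes a copy of } \mc{M} \}. \]
A basic problem of the subject is to say which classes have this form. See \cite{AK,Mon21} for background.

Much of the work on this problem concerns large spectra, those which are co-null or comeager. Slaman \cite{Sla} and Wehner \cite{Weh} realized the non-computable degrees as a spectrum, Csima and Kalimullin \cite{CK} the hyperimmune degrees, and Greenberg, Montalb\'an, and Slaman \cite{GMS13} the non-hyperarithmetic degrees. Recently Harrison-Trainor \cite{HT25} realized the non-arithmetic degrees. In each case the structure is designed around the combinatorics of the class in question.

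We prove a necessary and sufficient condition for being a degree spectrum, valid for a family of classes that includes all four of these. Within this family the only obstruction is definability. Here are three of our conclusions.
\begin{enumerate}
\item Every upward closed $\Delta^1_1$ class becomes a degree spectrum when the hyperimmune degrees are added to it.
\item Every non-empty upward closed $\Delta^1_1$ class agrees with some degree spectrum on the hyperimmune-free degrees. This includes classes, such as the PA degrees, which are known not to be degree spectra.
\item There is a degree spectrum which omits exactly two degrees, one of which is not hyperarithmetic. So the non-hyperarithmetic degrees are not the smallest co-countable spectrum.
\end{enumerate}

The rest of the introduction reviews earlier work (Section \ref{sec:history}), states the classification (Section \ref{sec:statement}), explains the method (Section \ref{sec:method}), and lists applications (Section \ref{sec:intro-apps}). Section \ref{sec:defining} contains the descriptive set theory that we need, and Section \ref{sec:locks} the main construction. The applications are derived in Section \ref{sec:apps}, and the two classification theorems are proved in Section \ref{sec:main}. Section \ref{sec:construction} contains the central idea and can be read on its own.

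Throughout, structures are countably infinite, languages are computable, and pointclasses are lightface. A \emph{class} is a subset of $2^\N$, and \emph{upward closed} refers to Turing reducibility. We abbreviate $\omega_1^{\mathrm{CK}}$ by $\theta$.

\subsection{Large degree spectra}\label{sec:history}

Besides the four examples above, the known large spectra include the non-low$_\alpha$ degrees for computable successor $\alpha$ \cite{GHKMMS} and the array non-computable degrees \cite{DGT}. Kalimullin showed that $\{\mathbf{x} : \mathbf{x} \nleq \mathbf{a}\}$ is a spectrum when $\mathbf{a}$ is low \cite{Kal07} or c.e.\ \cite{Kal08}. Greenberg, Montalb\'an, and Slaman proved that every co-null spectrum contains Kleene's $\mc{O}$ \cite{GMS11}, and asked which countable ideals have a spectrum as their complement \cite{GMS13}.

In general a simple definition does not make a class a spectrum. A union of two incomparable cones is never a spectrum (see \cite{Mon21}). Neither are the PA degrees, the DNC degrees, or the degrees computing a Martin-L\"of random set \cite{AM}. Even a co-countable arithmetic class can fail: Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an \cite{ACKLMM} showed that the non-$\Delta^0_3$ degrees are not a spectrum. Our results show that all of these failures depend on oracles that compute functions escaping an appropriate family of bounds.

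\subsection{The classification}\label{sec:statement}

A set $X$ is \emph{$A$-dominated} if every total $X$-computable function is majorized by an $A$-computable function. The $\varnothing$-dominated sets are called \emph{hyperimmune-free}, and the others are said to have \emph{hyperimmune degree} \cite{MM}.

\begin{definition}\label{def:dominated}
A \emph{level} is one of the operators
\[ J(X) = \big(X \oplus \varnothing^{(n)}\big)^{(n)} \quad (n < \omega), \qquad\qquad J(X) = X^{(\omega^{\xi+1}+1)} \quad (\xi < \theta). \]
An upward closed class $S$ has \emph{dominated complement} if for each $X \notin S$ there is a level $J$ such that $J(X) \notin S$ and $J(X)$ is $J(\varnothing)$-dominated.
\end{definition}

The case to keep in mind is $n = 0$, which shows that every upward closed class containing the hyperimmune degrees has dominated complement. The non-computable sets are one such class. The non-arithmetic sets have dominated complement because, for $X \leq_T \varnothing^{(n)}$, the $n$th level satisfies $J(X) \equiv_T J(\varnothing)$. The non-hyperarithmetic sets qualify in the same way, using the transfinite levels.

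Let $(T^X_e)_{e \in \N}$ be the standard list of the trees on $\N$ that are primitive recursive in $X$. The \emph{$\theta$th jump} of $X$ is
\[ X^{(\theta)} = \{ e : T^X_e \text{ is well-founded of rank less than } \theta \}. \]
A class $S$ is \emph{$\Sigma^0_3$ in the $\theta$th jump} if $S = \{X : X^{(\theta)} \in E\}$ for some $\Sigma^0_3$ class $E$. This is our main theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $S$ be an upward closed class with dominated complement. Then $S$ is a degree spectrum if and only if it is both $\Sigma^1_1$ and $\Sigma^0_3$ in the $\theta$th jump. In particular, if $S$ is $\Delta^1_1$ then it is a degree spectrum.
\end{restatable}

If $\omega_1^X = \theta$ then $X^{(\theta)}$ is the hyperjump of $X$, and a single bit of it decides membership in a given $\Sigma^1_1$ class. So the second condition only restricts how $S$ behaves on sets with $\omega_1^X > \theta$.

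Our second theorem places no restriction on the size of the spectrum, and describes its hyperimmune-free part. A \emph{Borel code} is a code for a clopen set, or a formal union or intersection of a countable set of Borel codes. We regard it as a hereditarily countable set, with no enumerations of the unions and intersections supplied. The Scott rank $\SR(\mc{M})$ is the least $\beta$ for which $\mc{M}$ has a $\Pi_{\beta+1}$ Scott sentence \cite{Mon15}.

\begin{restatable}{theorem}{tracethm}\label{thm:trace}
Let $C$ be a non-empty class of hyperimmune-free sets which is upward closed among the hyperimmune-free sets. The following are equivalent.
\begin{enumerate}
\item $C$ is the class of hyperimmune-free members of $\Spec(\mc{M})$, for some $\mc{M}$ such that $\SR(\mc{M}) < \omega_1^X$ for all $X \in C$.
\item There is a single Borel code for $C$ which belongs to $L_{\omega_1^X}[X]$ for all $X \in C$.
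\end{enumerate}
\end{restatable}

Informally, the members of $C$ need only agree on a description of $C$. The rank condition in (1) is mild, since every $X$-computable structure has Scott rank at most $\omega_1^X + 1$ \cite{Nad}.

These theorems do not classify all degree spectra. For example, they do not decide for which hyperimmune $\mathbf{a}$ the class $\{\mathbf{x} : \mathbf{x} \nleq \mathbf{a}\}$ is a spectrum. The non-$\Delta^0_3$ degrees show that the criterion of Theorem \ref{thm:main} can fail there, and also that the clause $J(X) \notin S$ cannot be removed from Definition \ref{def:dominated}.

\subsection{Time locks}\label{sec:method}

A \emph{structure functional} is a Turing functional $\Phi$ such that, for every $Z \in 2^\N$, $\Phi^Z$ is a structure with domain $\N$ in a fixed finite relational language. Many classes can be written as $P = \{Z : \Phi^Z \cong \mc{N}\}$. On its own this says little about degree spectra. The structure $\mc{N}$ may well be computable, since a copy of $\mc{N}$ need not come from any $Z$.

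A time lock forces a copy to come from some $Z$. We reveal $\Phi^Z$ in finite pieces, one for each tick of a clock. The current piece carries labels that record the initial segment of $Z$ used so far. Two ticks later we erase this record by giving those labels to every element. If the clock runs forever, then only the isomorphism type of $\Phi^Z$ survives.

Now consider an oracle building a copy. It must eventually display the current record, since the clock may never tick again. It cannot erase a record unless the clock really will tick. If the oracle is hyperimmune-free, then there is a computable bound on how far it lags behind the clocks and on how far it runs ahead. On a slow enough clock it must therefore display every record in turn, and from these records we can read off a member of $P$.

\begin{restatable}{theorem}{lockthm}\label{thm:lock}
Let $\Phi$ be a structure functional and $\mc{N}$ a structure such that $P = \{Z : \Phi^Z \cong \mc{N}\}$ is non-empty. For each set $A$ there is a relational structure $\mc{L}(A)$ with the following properties.
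\begin{enumerate}
\item There is a Turing functional $\Gamma$, total on all oracles and depending only on $\Phi$, such that $\Gamma^{Z \oplus A} \cong \mc{L}(A)$ for every $Z \in P$.
\item If $Y \geq_T A$ is $A$-dominated and computes a copy of $\mc{L}(A)$, then $Y$ computes a member of $P$.
\item $\SR(\mc{L}(A)) < \SR(\mc{N}) + \omega$.
\end{enumerate}
\end{restatable}

Labels that distinguish an element only temporarily are familiar from work on computable categoricity and decidable presentability \cite{DKLLMT,HT18,Tur}. There the construction watches a computable opponent and waits for it to respond. Our construction cannot watch its opponents, of which there are uncountably many, and uses clocks instead. The idea of testing an oracle against each partial computable function in a separate part of the structure comes from Csima and Kalimullin \cite{CK}.

To reach the finite levels we use Harrison-Trainor's unfriendly jump inversions \cite{HT25}. To reach the transfinite levels we use ordinary jump inversions \cite{GHKMMS}, combined along a Harrison order as in \cite{GMS13}. So although the spectra of \cite{HT25} and \cite{GMS13} are instances of Theorem \ref{thm:main}, our proof builds on those papers.

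\subsection{Applications}\label{sec:intro-apps}

\subsubsection{Classes from computability and randomness}

An upward closed arithmetic class containing the hyperimmune degrees no longer needs a construction of its own. We give some examples.

\begin{restatable}{theorem}{naturalthm}
Each of the following classes is a degree spectrum:
\begin{enumerate}
\item the sets that compute a bi-immune set;
\item the sets that compute a Kurtz random set;
\item the sets that are not computably traceable;
\item the sets of hyperimmune or DNC degree;
\item the sets of hyperimmune or PA degree.
\end{enumerate}
\end{restatable}

\subsubsection{Complements of ideals}

Theorem \ref{thm:main} answers the question of Greenberg, Montalb\'an, and Slaman for every ideal that meets the domination hypothesis. Inside the hyperarithmetic sets the answer is especially simple.

\begin{restatable}{theorem}{idealthm}\label{thm:ideals}
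Let $S$ be an upward closed class with dominated complement $I$, where $I$ consists of hyperarithmetic sets. Then $S$ is a degree spectrum if and only if $I$ is $\Pi^1_1$. In particular, $\{\mathbf{x} : \mathbf{x} \nleq \mathbf{a}\}$ is a degree spectrum for every hyperarithmetic hyperimmune-free degree $\mathbf{a}$.
\end{restatable}

The ideals in \cite{HT25} and \cite{GMS13} are generated by iterated jumps of $\varnothing$. There are also jump ideals of a different kind whose complements are spectra.

\begin{restatable}{theorem}{ariththm}
There is a non-arithmetic set $A$, in which $\varnothing^{(\omega)}$ is not arithmetic, such that the sets not arithmetic in $A$ form a degree spectrum.
\end{restatable}

The results of \cite{GMS11,GMS13} might suggest that a countable ideal whose complement is a spectrum must consist of hyperarithmetic sets. This fails even for an ideal with two degrees.

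\begin{restatable}{theorem}{nonhypthm}
There is a minimal degree $\mathbf{a}$ with $\mathbf{a}'' = \deg(\mc{O})$ such that the degrees other than $\mathbf{0}$ and $\mathbf{a}$ form a degree spectrum.
\end{restatable}

\subsubsection{Unions of cones}

On the hyperimmune-free degrees, the theorem that a union of two cones is not a spectrum gives way to an exact criterion.

\begin{restatable}{theorem}{conethm}
Let $A$ and $B$ be Turing incomparable hyperimmune-free sets. The union of the cones above $A$ and $B$ agrees with some degree spectrum on the hyperimmune-free sets if and only if $A$ and $B$ have the same hyperdegree.
\end{restatable}

\section{Defining classes by isomorphism types}\label{sec:defining}

In this section we show that the definability condition of Theorem \ref{thm:main} yields a structure functional (Proposition \ref{prop:represent}), and that every non-meager spectrum satisfies the condition (Proposition \ref{prop:necessary}).

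Trees are non-empty. The rank $\rk(t)$ of a node is defined as usual, with $\rk(t) = \infty$ if $t$ lies on an infinite path, and $\infty$ exceeds every ordinal. The rank of a tree is that of its root. We use the following standard facts; see \cite{Sac,Mos}.
\begin{itemize}
\item Every $\Sigma^1_1$ relation $Q(X,i)$ can be written as ``$T^X_{h(i)}$ is ill-founded'' with $h$ computable.
\item (Boundedness.) The ranks in a $\Sigma^1_1(A)$ set of well-founded trees are bounded below $\omega_1^A$.
\item The ranks of the well-founded trees $T^X_e$ are exactly the ordinals below $\omega_1^X$.
\item For $\beta < \theta$, the condition $\rk(T) \geq \beta$ is $\Delta^1_1$, uniformly in a notation for $\beta$.
\end{itemize}

\subsection{Trees determined by their ranks}

The product $T \times T'$ consists of the pairs of nodes of equal length. The rank of a pair is the minimum of the two ranks. The join $\bigvee_i T_i$ has a new root whose children are the roots of the $T_i$. Call a tree \emph{gapped} if each of its nodes has rank less than $\theta$ or rank $\infty$. A product of gapped trees is gapped.

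For a binary relation $w$, let $D(w)$ be the tree of finite sequences $(a_0,i_0),\ldots,(a_{l-1},i_{l-1})$ in which the $a$'s are $w$-descending and the $i$'s are arbitrary natural numbers. If $w$ is a strict well-order then the rank of $D(w)$ is its order type.

Fix a Harrison order $H$, that is, a computable linear order of type $\theta \cdot (1+\mathbb{Q})$ \cite{Har}. An element $a$ is \emph{standard} if it lies in the well-founded part. In that case $|a|$ is the order type of its set of predecessors, and otherwise $|a| = \infty$. The next lemma is a version of the familiar facts about rank-saturated trees \cite{FFHKMM,GMS13}.

\begin{lemma}\label{lem:fat}
Let $T$ be a tree.
\begin{enumerate}
\item If $w$ is a well-order, the isomorphism type of $T \times D(w)$ is determined by its rank.
\item $T \times D(H) \cong D(H)$ if and only if $T$ is ill-founded and gapped.
\item $D(H') \cong D(H)$ for every ill-founded initial segment $H'$ of $H$.
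\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $(t,d)$ have rank $\rho$ and let $\xi < \rho$. Then $t$ has a child of rank at least $\xi$, and $d$ has infinitely many children of rank exactly $\xi$. So $(t,d)$ has infinitely many children of each rank below $\rho$. Two trees of equal rank with this property are isomorphic, by matching children of equal rank, starting from the roots.

If $T$ is ill-founded and gapped, then so is $T \times D(H)$. By the same reasoning, each node of rank $\rho < \theta$ has infinitely many children of each smaller rank, and each node of rank $\infty$ has infinitely many children of each rank in $\theta \cup \{\infty\}$. The trees $D(H)$ and $D(H')$ share these properties, so all three are isomorphic.

Conversely, if $T$ is well-founded then so is the product. If $t \in T$ has an ordinal rank $\rho \geq \theta$, then pairing $t$ with a node of rank $\infty$ gives a node of rank $\rho$ in the product, and $D(H)$ has no such node.
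\end{proof}

\subsection{Tame relations}

\begin{definition}
A relation $Q(X,i)$ is \emph{tame} if it is $\Sigma^1_1$ and, whenever $Q(X,i)$ fails, there is a $\Delta^1_1$ class containing $X$ throughout which $Q(\cdot,i)$ fails.
\end{definition}

Every $\Delta^1_1$ relation is tame, as is every $\Sigma^1_1$ relation that does not depend on $X$. Tame relations are closed under finite conjunctions and disjunctions. If $R_a$ is $\Delta^1_1$ uniformly in $a \in \mc{O}$, then $(\forall a \in \mc{O})\, R_a$ is tame. In particular,
\[ \rk(T^X_e) \geq \theta \qquad\text{and}\qquad \min(\rk(T^X_{e'}),\theta) \leq \rk(T^X_e) \]
are tame. For the second of these, note that it says that $\rk(T^X_{e'}) \geq \beta$ implies $\rk(T^X_e) \geq \beta$ for every $\beta < \theta$.

\begin{lemma}\label{lem:root}
Let $Q$ be tame, and let $U^X_i$ be trees, uniformly computable from $X$, such that $U^X_i$ is ill-founded exactly when $Q(X,i)$ holds. If $Q(X,i)$ fails then $\rk(U^X_i) < \theta$. Consequently there is a computable $h$ such that $Q(X,i) \Longleftrightarrow h(i) \notin X^{(\theta)}$.
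\end{lemma}
\begin{proof}
Apply boundedness to the trees $U^Y_i$, where $Y$ ranges over a $\Delta^1_1$ class containing $X$ on which $Q(\cdot,i)$ fails. For the last statement, take $U_i^X = T^X_{h(i)}$.
\end{proof}

This controls the rank of the root. To apply Lemma \ref{lem:fat} we must control the ranks of all nodes, even when $\omega_1^X > \theta$.

\begin{lemma}\label{lem:gapped}
For each tame $Q$ there are gapped trees $U^X_i$, uniformly computable from $X$, such that $U^X_i$ is ill-founded exactly when $Q(X,i)$ holds.
\end{lemma}
\begin{proof}
Let $T = T^X_{h(i)}$, so that $Q(X,i)$ holds if and only if $\rk(T) \geq \theta$. Add to $H$ a greatest element $\top$, with $|\top| = \infty$. We consider two kinds of \emph{assertions}. Each has some \emph{challenges}, and each challenge has some possible \emph{answers}, which are again assertions.
\begin{itemize}
\item Each $b \in H$ is an assertion, which is true if $b$ is not standard. It has one challenge, whose answers are the elements $b' <_H b$.
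\item Each pair $(t,a)$ with $t \in T$ and $a \in H \cup \{\top\}$ is an assertion, which is true if $\rk(t) \geq \min(|a|,\theta)$. It has a challenge for each $b <_H a$. The answers to this challenge are $b$ itself and the pairs $(t',b)$ with $t'$ a child of $t$.
\end{itemize}

Every challenge to a true assertion has a true answer. This is clear for the first kind. For the second kind, answer with $b$ if $b$ is not standard. Otherwise $|b| < \rk(t)$, and we can choose $t'$ of rank at least $|b|$.

Conversely, let $G$ be a set of assertions which contains an answer to every challenge to each of its members. Then every member of $G$ is true. Indeed, each $b \in G$ begins an infinite descending sequence. So if $(t,a) \in G$ and $b <_H a$ is standard, then $(t',b) \in G$ for some child $t'$ of $t$. Induction on $|b|$ gives $\rk(t') \geq |b|$, and hence $\rk(t) \geq \min(|a|,\theta)$.

Let $g_0$ be the assertion $(\langle\rangle,\top)$, which is true exactly when $Q(X,i)$ holds. Use a pairing function with $j \leq \langle j,c \rangle$. Let $U^X_i$ be the tree, with root $\langle g_0 \rangle$, of the sequences $\langle g_0,\ldots,g_l \rangle$ with the following property for each $s = \langle j,c \rangle < l$: if $g_j$ has a challenge numbered $c$ then $g_{s+1}$ answers it, and otherwise $g_{s+1} = g_0$. By the last two paragraphs, a node lies on an infinite path if and only if all of its entries are true. In particular $U^X_i$ is ill-founded exactly when $Q(X,i)$ holds.

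The truth of a fixed assertion is a tame property of $X$. So, for a fixed finite sequence, being a node on an infinite path of $U^X_i$ is also a tame property of $X$. Lemma \ref{lem:root}, applied to the subtree above that sequence, shows that its rank is less than $\theta$ or is $\infty$.
\end{proof}

\subsection{From definitions to structures and back}

\begin{proposition}\label{prop:represent}
Let $S$ be upward closed, $\Sigma^1_1$, and $\Sigma^0_3$ in the $\theta$th jump. There are a structure functional $\Phi$ and a structure $\mc{N}$ such that $S$ is the upward closure of $\{Z : \Phi^Z \cong \mc{N}\}$.
\end{proposition}
\begin{proof}
The statement that a given string is an initial segment of $X^{(\theta)}$ is the conjunction of a tame relation and the negation of a tame relation. So $X \in S$ is obtained by applying $\exists k \forall n \exists m$ to such a conjunction. Let $P_0$ consist of the sequences $0^k 1 X$ such that $k$ is a witness for $X$. Then $S$ is the upward closure of $P_0$, and there are tame relations $Q$ and $Q'$ with
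\[ Z \in P_0 \Longleftrightarrow \forall n\, R_n(Z), \qquad\text{where}\qquad R_n(Z) \Longleftrightarrow \exists m\, \big[ Q(Z,n,m) \wedge \neg Q'(Z,n,m) \big]. \]
It suffices to arrange that $P_0 \subseteq \{Z : \Phi^Z \cong \mc{N}\} \subseteq S$.

We suppress the oracle $Z$ on trees. Let $T'_{n,m}$ be trees from the standard list which are ill-founded exactly when $Q'(Z,n,m)$ holds. Let $\rho_{e,j}$ be the rank of $\langle j \rangle$ in $T_e$, or $0$ if $\langle j \rangle \notin T_e$. The relation
\begin{equation}\label{eq:star}
\rho_{e,j} \geq \theta \quad\text{or}\quad \big[ Q(Z,n,m) \text{ and } \min(\rk(T'_{n,m}),\theta) \leq \rho_{e,j} \big]
\end{equation}
is tame. Lemma \ref{lem:gapped} gives gapped trees $U_{n,e,m,j}$ for \eqref{eq:star}, and gapped trees $U_e$ for the relation $\rk(T_e) \geq \theta$. Put
\[ V_{n,e} = U_e \times \bigvee_{m,j} U_{n,e,m,j}. \]

\begin{claim}
If $R_n(Z)$ holds, then $V_{n,e}$ is gapped for every $e$.
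\end{claim}
\begin{proof}
If $\rk(T_e) < \theta$, then $U_e$ has rank less than $\theta$, and so does $V_{n,e}$. If $\rk(T_e) > \theta$, then the first disjunct of \eqref{eq:star} holds for some $j$. If $\rk(T_e) = \theta$, then the $\rho_{e,j}$ are cofinal in $\theta$. A witness $m$ for $R_n(Z)$ has $\rk(T'_{n,m}) < \theta$ by Lemma \ref{lem:root}, so the second disjunct holds for this $m$ and some $j$. In the last two cases the join is ill-founded and therefore gapped, so the product is gapped.
\end{proof}

\begin{claim}
If $R_n(Z)$ fails and $\rk(T_e) = \theta$, then $V_{n,e}$ has rank $\theta$.
\end{claim}
\begin{proof}
Every $\rho_{e,j}$ is less than $\theta$, so any instance of \eqref{eq:star} would give a witness for $R_n(Z)$. Thus each $U_{n,e,m,j}$ has rank less than $\theta$. Suppose that these ranks were bounded by some $\beta < \theta$. The set of pairs $(Y,j)$ with $\rk(U^Y_{n,e,0,j}) \leq \beta$ is $\Delta^1_1$, and for each such pair the part of $T^Y_e$ above $\langle j \rangle$ is well-founded. By boundedness the $\rho_{e,j}$ would be bounded below $\theta$, contrary to $\rk(T_e) = \theta$. So the join has rank $\theta$. Since $U_e$ is ill-founded, the product also has rank $\theta$.
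\end{proof}

Let $W$ be the join of all the $V_{n,e}$ and of one infinite path. Fix $e_0$ such that $T^Z_{e_0}$ is ill-founded exactly when $Z \in S$. Let $\Phi^Z$ consist of the two trees
\[ W \times D(H) \qquad\text{and}\qquad U_{e_0} \times D(H) \]
in separate sorts, together with infinitely many isolated points. Let $\mc{N}$ be the corresponding structure in which both trees are $D(H)$. By Lemma \ref{lem:fat}, $\Phi^Z \cong \mc{N}$ if and only if every $V_{n,e}$ is gapped and $\rk(T_{e_0}) \geq \theta$.

By the first claim, this holds for all $Z \in P_0$. Conversely, suppose that it holds for $Z$. If $\omega_1^Z = \theta$, then $T_{e_0}$ must be ill-founded, so $Z \in S$. If $\omega_1^Z > \theta$, then some $T_e$ has rank $\theta$. The second claim then gives $R_n(Z)$ for all $n$, so $Z \in P_0 \subseteq S$.
\end{proof}

For the converse, write $\equiv_\beta$ for the symmetric back-and-forth relations, and call a class of $\equiv_\theta$ a \emph{$\theta$-type}. We need three classical results.
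\begin{itemize}
\item The $\Sigma^1_1$ and the $\Pi^1_1$ relations are uniformly closed under the quantifier ``for comeager many $G$ extending $\sigma$'' \cite{Kec}.
\item Comeager many $G$ satisfy $\omega_1^G = \theta$ \cite{Tho}.
\item If $\omega_1^G = \theta$, then in a $G$-computable structure any two tuples of the same $\theta$-type are automorphic \cite{Nad}.
\end{itemize}

\begin{proposition}\label{prop:necessary}
Every non-meager degree spectrum is $\Sigma^1_1$ and $\Sigma^0_3$ in the $\theta$th jump.
\end{proposition}
\begin{proof}
Let $\Spec(\mc{M})$ be non-meager, and let $(\Psi_k)_{k \in \N}$ list the Turing functionals. One of them produces a copy of $\mc{M}$ from comeager many oracles in some basic open set. After fixing a prefix, we get $\Psi$ with $\Psi^G \cong \mc{M}$ for comeager many $G$. Now $X \in \Spec(\mc{M})$ if and only if there is $k$ such that $\Psi_k^X \cong \Psi^G$ for comeager many $G$. This is $\Sigma^1_1$. Also, one of these $G$ has $\omega_1^G = \theta$, so tuples of $\mc{M}$ with the same $\theta$-type are automorphic.

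A \emph{name} is a pair $\nu = (\sigma,\bar{b})$ consisting of a string and a tuple of numbers. Let $Q_\nu(X,k,\bar{a})$ say that $\Psi_k^X$ is a structure and that, for every $\beta < \theta$,
\[ (\Psi_k^X,\bar{a}) \equiv_\beta (\Psi^G,\bar{b}) \quad\text{for comeager many } G \text{ extending } \sigma. \]
This relation is tame. Since $\theta$ is countable, each $Q_\nu$ either is empty or defines a single $\theta$-type, which is realized in $\mc{M}$. Every $\theta$-type realized in $\mc{M}$ has a name. Indeed, comeager many $\Psi^G$ realize it at some tuple $\bar{b}$, so a single $\bar{b}$ works for comeager many $G$ in some basic open set.

Write $\nu \sqsubset \nu'$ if there are $X,k,\bar{a},c$ with $Q_\nu(X,k,\bar{a})$ and $Q_{\nu'}(X,k,\bar{a}c)$. This is a $\Sigma^1_1$ relation on numbers, so it is tame. We claim that $\Psi_k^X \cong \mc{M}$ if and only if
\begin{enumerate}
\item for every $\bar{a}$ there is $\nu$ with $Q_\nu(X,k,\bar{a})$, and
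\item whenever $Q_\nu(X,k,\bar{a})$ and $\nu \sqsubset \nu'$, there is $c$ with $Q_{\nu'}(X,k,\bar{a}c)$.
\end{enumerate}
Copies of $\mc{M}$ satisfy these conditions, because the $\theta$-types of $\mc{M}$ all have names and are orbits.

Conversely, assume (1) and (2). We show that $\equiv_\theta$ is a back-and-forth system between $\Psi_k^X$ and $\mc{M}$. By (1) it relates the empty tuples. Suppose that it relates $\bar{a}$ to $\bar{m} \in \mc{M}$. Given $c$, condition (1) yields $\bar{m}'d' \in \mc{M}$ with the $\theta$-type of $\bar{a}c$. An automorphism taking $\bar{m}'$ to $\bar{m}$ then takes $d'$ to a match for $c$. Given $d \in \mc{M}$, apply (2) to names for the $\theta$-types of $\bar{m}$ and $\bar{m}d$.

By Lemma \ref{lem:root}, conditions (1) and (2) are $\Pi^0_2$ properties of $X^{(\theta)}$, uniformly in $k$. Quantifying over $k$ finishes the proof.
\end{proof}

\section{Time locks}\label{sec:locks}

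\subsection{The construction}\label{sec:construction}

\lockthm*

\begin{proof}
\setcounter{claims}{0}
By compactness there is a strictly increasing computable function $u$ such that $Z \res u(m)$ determines the restriction of $\Phi^Z$ to $\{0,\ldots,m\}$. For $\sigma$ of length $u(m)$, write $\Phi^\sigma$ for this finite structure.

A \emph{position of height $k$} is a pair $p = (\sigma,k)$, where $\sigma$ has length $u(m)$ for some $m \leq k$. The \emph{points} of $p$ are $0,\ldots,m$. For $i \leq k$ put
\[ p \res i = \big(\sigma \res u(\min(m,i)),\, i\big). \]
This orders the positions as a forest, with finitely many positions of each height. There are two kinds of infinite branches. The branch that \emph{follows} $Z \in 2^\N$ consists of the positions $(Z \res u(k),k)$. The branch that \emph{stops at} $\sigma$ contains $(\sigma,k)$ for all large $k$. Every position lies on a branch that stops.

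A \emph{label of height $k$} is a pair $(p,x)$, where $p$ is a position of height $k$ and $x$ is a point of $p$. A \emph{box} is a structure in the language of $\Phi$, possibly finite, with a set of labels attached to each point. An \emph{embedding} of boxes is an embedding of the underlying structures under which the image of a point carries at least the labels of that point.

For a position $p = (\sigma,k)$, the box $B_p$ is $\Phi^\sigma$ with exactly the following labels:
\begin{itemize}
\item every point carries every label of height at most $k-2$;
\item for each non-negative $i \in \{k-1,k\}$, each point $x$ of $p \res i$ carries the label $(p \res i,x)$.
\end{itemize}
The inclusion of $B_{p \res i}$ in $B_p$ is an embedding. Call a box \emph{full} if each of its points carries every label. The union of the $B_p$ along an infinite branch is the full box on $\Phi^Z$ if the branch follows $Z$, and is the full box on $\Phi^\sigma$ if it stops at $\sigma$.

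\begin{claim}\label{cl:rigid}
Let $p$ have height $k$ and let $q$ have height at most $k+1$. If $B_p$ embeds in $B_q$, then $q$ has height at least $k$, $p = q \res k$, and the embedding is the inclusion.
\end{claim}
\begin{proof}
Each point $x$ of $B_p$ carries the label $(p,x)$, which has height $k$. This label occurs in $B_q$ only if $q$ has height $k$ or $k+1$ and $q \res k = p$. In that case it occurs only on $x$.
\end{proof}

Let $(\varphi_j^A)_{j \in \N}$ list the partial $A$-computable functions. \emph{Clock $j$} is the finite or infinite sequence $s_0 < s_1 < \cdots$ in which $s_0 = j$ and $s_{k+1}$ is the least $s > s_k$ such that $\varphi_j^A(s_k)$ converges within $s$ steps to a value less than $s$. Let $\ell_j(s)$ be the number of $k \geq 1$ with $s_k \leq s$, and let $\ell_j = \sup_s \ell_j(s)$. The function $\ell_j(s)$ is computed from $A$ by a procedure that halts on every oracle.

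\medskip
\noindent\textit{Construction.} The structure $\mc{L}(A)$ is a disjoint union of boxes, each assigned to a sort $j \in \N$.
\begin{itemize}
\item If $\ell_j$ is finite, sort $j$ consists of infinitely many copies of $B_p$ for each $p$ of height $\ell_j$.
\item If $\ell_j$ is infinite, sort $j$ consists of infinitely many copies of the full box on $\mc{N}$, and infinitely many copies of the full box on each $\Phi^\sigma$.
\end{itemize}
Formally, each box has an additional element, its \emph{root}. There are unary predicates for the roots and for the roots of each sort, and a binary relation joining a root to the points of its box. The relations in the language of $\Phi$ hold only within boxes. For each label $\lambda$ there is a binary relation $W_\lambda$, and for each point $x$ carrying $\lambda$ there is exactly one further element $y$, used for nothing else, with $W_\lambda(x,y)$. Thus labels can be enumerated from a copy, and can be added to a copy at any stage.

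\noindent\textit{End construction.}
\medskip

For (1), consider the branch following $Z$ and all the branches that stop. For each of these branches and each $j$, build infinitely many boxes in sort $j$, starting one new box overall at each stage. At stage $s$, enlarge each box already started to $B_p$, where $p$ is the position of height $\ell_j(s)$ on its branch. This procedure $\Gamma$ is total on all oracles. If $\ell_j$ is finite, it produces each $B_p$ of height $\ell_j$ infinitely often, and nothing else. If $\ell_j$ is infinite and $Z \in P$, it produces exactly the required full boxes.

For (3), a Scott sentence for $\mc{L}(A)$ says that the structure is a disjoint union of boxes, that each box has one of the isomorphism types listed for its sort, and that each listed type occurs infinitely often. This takes only finitely many quantifier alternations beyond a Scott sentence for $\mc{N}$.

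It remains to prove (2). Fix a $Y$-computable copy of $\mc{L}(A)$. For a root $b$, let $j(b)$ be its sort. Let $E(b,t)$ be the finite box consisting of the points less than $t$ in the box of $b$, with those labels whose code and witness are less than $t$.

Since $P$ is non-empty, the box of $b$ is isomorphic either to some $B_p$ of height $\ell_{j(b)}$ or, if $\ell_{j(b)} = \infty$, to the union of the $B_p$ along an infinite branch. So the following searches terminate:
\begin{align*}
f(b,s) &= \text{the least $t \geq s$ such that some $B_p$ of height $\ell_{j(b)}(s)$ embeds in $E(b,t)$,}\\
c(b,t) &= \text{the least height of a position $q$ such that $E(b,t)$ embeds in $B_q$.}
\end{align*}
For the same reason, $c(b,t) \leq \ell_{j(b)}$. Hence we can also define
\[ F(s) = \text{the least $s' \geq s$ such that } \ell_{j(b)}(s') \geq c(b,f(b,s)) \text{ for all roots } b \leq s. \]
As $Y \geq_T A$, the total function $F$ is $Y$-computable. Choose $j$ such that $\varphi^A_j$ is total and majorizes $F$. Then clock $j$ is an infinite sequence $s_0 < s_1 < \cdots$ with $s_k \leq F(s_k) < s_{k+1}$, and so
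\begin{equation}\label{eq:slow}
\ell_j(s_k) = \ell_j(F(s_k)) = k \qquad\text{for all } k.
\end{equation}
Fix the root $b$ of a full box on $\mc{N}$ in sort $j$. From now on consider only those $k$ with $s_k \geq b$, and put $E_k = E(b,f(b,s_k))$.

\begin{claim}
For each such $k$ there is a position $p_k$ of height $k$ with $E_k \cong B_{p_k}$.
\end{claim}
\begin{proof}
By the definition of $f$, some $B_p$ of height $k$ embeds in $E_k$. By the definition of $F$ and \eqref{eq:slow}, $E_k$ embeds in some $B_q$ of height at most $k$. Claim \ref{cl:rigid} shows that $p = q$ and that the composite is the identity. So the two embeddings are mutually inverse isomorphisms.
\end{proof}

The position $p_k$ can be read from the labels of $E_k$, so the sequence $(p_k)$ is $Y$-computable. The function $f(b,\cdot)$ is non-decreasing and unbounded. Thus $E_k \subseteq E_{k+1}$, and the union of the $E_k$ is the whole box of $b$. Apply Claim \ref{cl:rigid} to the embedding
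\[ B_{p_k} \cong E_k \subseteq E_{k+1} \cong B_{p_{k+1}}. \]
It shows that $p_k = p_{k+1} \res k$ and that the isomorphisms $B_{p_k} \cong E_k$ extend one another. So the $p_k$ lie on a $Y$-computable branch whose union is isomorphic to the full box on $\mc{N}$. Since $\mc{N}$ is infinite, this branch does not stop. It therefore follows some $Z \leq_T Y$, and $\Phi^Z \cong \mc{N}$.
\end{proof}

\subsection{Time locks at higher levels}

At a level $J$ we want to use $\mc{L}(J(\varnothing))$, although the members of $P$ need not compute $J(\varnothing)$. Jump inversion makes this possible. We use the following two results.

\begin{theorem}[Harrison-Trainor {\cite[Theorem 1.5]{HT25}}]\label{thm:HT}
Uniformly in $n \geq 1$, there are computable structures $\mc{A}_n$ and $\mc{B}_n$ and a computable sequence of structures $(\mc{C}_{n,i})_{i \in \N}$ such that $\mc{C}_{n,i} \cong \mc{A}_n$ for $i \in \varnothing^{(2n+1)}$ and $\mc{C}_{n,i} \cong \mc{B}_n$ for all other $i$. Moreover, some $\varnothing^{(n)}$-computable $\Sigma_{n+1}$ sentence holds in $\mc{A}_n$ and fails in $\mc{B}_n$.
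\end{theorem}

\begin{theorem}[Goncharov et al.\ \cite{GHKMMS}; see also \cite{AK,GMS13}]\label{thm:friendly}
Let $\alpha$ be an infinite computable successor ordinal, given by a notation, and let $\mc{L}$ be a structure. There is a graph $\mc{L}^{-\alpha}$ such that, for every $X$, $X$ computes a copy of $\mc{L}^{-\alpha}$ if and only if $X^{(\alpha)}$ computes a copy of $\mc{L}$. The copy of $\mc{L}^{-\alpha}$ is obtained uniformly from $X$, the notation, and an index for the copy of $\mc{L}$.
\end{theorem}

\begin{theorem}\label{thm:all-levels}
Let $\Phi$, $\mc{N}$, and $P$ be as in Theorem \ref{thm:lock}. There is a structure $\mc{M}$ such that:
\begin{enumerate}
\item every member of $P$ computes a copy of $\mc{M}$;
\item if $X$ computes a copy of $\mc{M}$ and $J$ is a level for which $J(X)$ is $J(\varnothing)$-dominated, then $J(X)$ computes a member of $P$.
\end{enumerate}
\end{theorem}
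\begin{proof}
The structure $\mc{M}$ will be a disjoint union of parts, each named by a unary predicate. We make sure that each $Z \in P$ computes copies of all the parts uniformly. We also make sure that, for each level $J$, if $X$ computes a copy of $\mc{M}$ then $J(X)$ computes a copy of $\mc{L}(J(\varnothing))$. Since $J(X) \geq_T J(\varnothing)$, Theorem \ref{thm:lock}(2) then finishes the proof.

\medskip
\noindent\textit{Finite levels.} The part for $n = 0$ is $\mc{L}(\varnothing)$. For $n \geq 1$ we take the $n$th unfriendly jump inversion of $\mc{L}(\varnothing^{(2n)})$, as in \cite{HT25}. That is, we keep the domain, and for each relation symbol $R$ and tuple $\bar{x}$ we attach to $\bar{x}$ an ordered pair of structures associated with $R$. The pair is $(\mc{A}_n,\mc{B}_n)$ if $R(\bar{x})$ holds and $(\mc{B}_n,\mc{A}_n)$ if it fails. The original relations are discarded.

Let $Z \in P$. Since $\Gamma$ is total on all oracles, each atomic statement about $\Gamma^{Z \oplus \varnothing^{(2n)}}$ is equivalent to a truth-table condition on $\varnothing^{(2n)}$, which can be found from $Z$. So $Z$ computes numbers $i$ and $i'$ such that the statement is equivalent to $i \in \varnothing^{(2n+1)}$ and its negation is equivalent to $i' \in \varnothing^{(2n+1)}$. Attaching the pairs $(\mc{C}_{n,i},\mc{C}_{n,i'})$ gives a $Z$-computable copy of this part, uniformly in $n$.

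Now suppose that $X$ computes a copy of this part. In each attached pair, exactly one structure satisfies the sentence from Theorem \ref{thm:HT}. Satisfaction of that sentence is c.e.\ in $(X \oplus \varnothing^{(n)})^{(n)}$. So this oracle decides the original relations and computes a copy of $\mc{L}(\varnothing^{(2n)})$.

\medskip
\noindent\textit{Transfinite levels.} There is one part for each $a \in H$. For standard $a$, put $\alpha_a = \omega^{|a|+1}+1$. By effective transfinite recursion, there is a computable function on $H$ whose value at each standard $a$ is a notation for $\alpha_a$. For standard $a$ let
\[ \mc{G}_a = \mc{L}\big(\varnothing^{(\alpha_a)}\big)^{-\alpha_a}. \]
By Theorems \ref{thm:lock}(1) and \ref{thm:friendly}, there is a procedure which, from $Z \in P$ and $a \in H$, enumerates a set of pairs $G^Z_a \subseteq \N^2$ that is the edge relation of a copy of $\mc{G}_a$ whenever $a$ is standard. For other $a$ we need no information about $G^Z_a$.

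From $Z$ and $a$, build the set $\N$ with a tree attached to each ordered pair. Begin by building $D(H_{<a})$, and extend it to $D(H_{\leq a})$ if the pair enters $G^Z_a$. If $a$ is not standard, then all of these trees are isomorphic, by Lemma \ref{lem:fat}(3). If $a$ is standard, then edges receive a tree of rank $|a|+1$ and non-edges a tree of rank $|a|$. In either case the isomorphism type of the result does not depend on $Z \in P$. This is the part for $a$.

Suppose that $X$ computes a copy of this part, where $|a| = \xi < \theta$. Having rank greater than $\xi$ is expressed by a computable infinitary formula of complexity below $\xi+\omega$. So $X^{(\delta)}$ computes a copy of $\mc{G}_a$ for some $\delta < \xi + \omega \leq \omega^{\xi+1}$. Then $\delta + \alpha_a = \alpha_a$, and hence $(X^{(\delta)})^{(\alpha_a)} \equiv_T X^{(\alpha_a)}$. By Theorem \ref{thm:friendly}, $X^{(\alpha_a)}$ computes a copy of $\mc{L}(\varnothing^{(\alpha_a)})$.
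\end{proof}

\section{Applications}\label{sec:apps}

Here we assume Theorems \ref{thm:main} and \ref{thm:trace}. Their proofs in Section \ref{sec:main} use nothing from this section.

\subsection{Classes from computability and randomness}

\naturalthm*

\begin{proof}
Each class is arithmetic and upward closed, so by Theorem \ref{thm:main} we need only check that it contains the hyperimmune degrees. Every hyperimmune degree contains a weakly $1$-generic set \cite{Kur}, and such a set is bi-immune and Kurtz random. This gives (1) and (2). Computably traceable sets are hyperimmune-free, which gives (3). For (4) and (5) there is nothing to check.
\end{proof}

\subsection{Complements of ideals}

\idealthm*

\begin{proof}
The condition is necessary by Theorem \ref{thm:main}. Conversely, suppose that $I$ is $\Pi^1_1$. Since $\{X\}$ is $\Delta^1_1$ for each $X \in I$, the class $S$ is tame. By Lemma \ref{lem:root} it is $\Sigma^0_3$ in the $\theta$th jump, so it is a spectrum. Finally, the sets computable from a hyperarithmetic hyperimmune-free set form a $\Delta^1_1$ class of hyperimmune-free sets.
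\end{proof}

The next two proofs use the following standard form of the constructions of Spector \cite{Spe} and of Miller and Martin \cite{MM}.

\begin{lemma}\label{lem:perfect}
Let $T$ be a $B$-computable perfect binary tree. Uniformly, there is a $B''$-computable injection $W \mapsto X_W$ from $2^\N$ into the paths of $T$ such that $X_W \oplus B$ is $B$-dominated, is a minimal cover of $B$, and satisfies $(X_W \oplus B)'' \equiv_T W \oplus B''$.
\end{lemma}
\begin{proof}
Given a $B$-computable perfect tree and an index $e$, the oracle $B''$ finds a $B$-computable perfect subtree which avoids $\varphi_e^B$ and which makes the $e$th functional, applied to $X \oplus B$, do one of three things: be partial on every path $X$, be total and constant on the paths, or be total and split at every branching. It also determines which case holds. Apply this step for $e = 0,1,2,\ldots$, and after each step use $W(e)$ to choose a side of the first branching. Let $X_W$ be the common path. The functionals that are total on $X_W \oplus B$ are total on a $B$-computable compact class, which gives domination. The three cases give minimality. Finally, $W \oplus B''$ decides totality, and $X_W \oplus B''$ recovers $W$.
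\end{proof}

\ariththm*

\begin{proof}
For $r \geq 1$ there is a $B^{(r)}$-computable perfect tree of sets $G$ which are $r$-generic relative to $B$, and these satisfy $(G \oplus B)^{(r)} \equiv_T G \oplus B^{(r)}$ \cite{Joc}. Hence every $B$-computable perfect tree has a $B^{(r)}$-computable perfect subtree whose paths all satisfy this equivalence.

We build a decreasing sequence of arithmetic perfect trees. At step $k \geq 1$, let the current tree be $\varnothing^{(m)}$-computable. Put $n = m+k$, and let $J$ be the $n$th finite level. Apply the previous paragraph first with $B = \varnothing^{(m)}$ and $r = k$, and then with $B = \varnothing^{(n)}$ and $r = n$. This gives a $\varnothing^{(2n)}$-computable perfect subtree whose paths $A$ satisfy
\[ A^{(k)} \leq_T A \oplus \varnothing^{(n)} \qquad\text{and}\qquad J(A^{(k)}) \equiv_T J(A) \equiv_T A \oplus \varnothing^{(2n)}. \]
By Lemma \ref{lem:perfect}, we can pass to a further arithmetic perfect subtree on which $A \oplus \varnothing^{(2n)}$ is $\varnothing^{(2n)}$-dominated and $A \nleq_T \varnothing^{(2n)}$.

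The sequence of trees is computable from $\varnothing^{(\omega)}$, so it has a hyperarithmetic common path $A$. This path is not arithmetic. The class of sets arithmetic in $A$ is $\Delta^1_1$ and is closed under the finite levels. For each of its members $X$ there is a finite level $J$ such that $J(X)$ is $J(\varnothing)$-dominated. So its complement is a degree spectrum, by Theorem \ref{thm:main}. Every function arithmetic in $A$ is majorized by an arithmetic function, so $\varnothing^{(\omega)}$ is not arithmetic in $A$.
\end{proof}

\nonhypthm*

\begin{proof}
Let $O = \{e : T^\varnothing_e \text{ is well-founded}\}$, which has the same degree as $\mc{O}$. Say that a set $W$ is \emph{inductive} if it contains $e$ whenever it contains the canonical indices of all the immediate subtrees of $T^\varnothing_e$. This is an arithmetic condition, and $O$ is the least inductive set.

Apply Lemma \ref{lem:perfect} to the full binary tree with $B = \varnothing$, and let $\mathbf{a}$ be the degree of $X_O$. This degree is minimal and hyperimmune-free, and $\mathbf{a}'' = \deg(\mc{O})$. Thus $S = \{Y : Y \nleq_T X_O\}$ has dominated complement.

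A set $Y$ belongs to $S$ if and only if it is non-computable and, for every $k$, one of the following holds:
\begin{itemize}
\item there is no inductive $W$ such that $\Psi_k^Y = X_W$ and $Y \leq_T X_W$;
\item for some $m \notin O$, we have $\Psi_k^Y = X_W$ for a set $W$ containing $m$.
\end{itemize}
The range of $W \mapsto X_W$ is arithmetic, and $W$ is uniformly computable from $X_W \oplus \varnothing''$. So everything here is arithmetic except for the tame condition $m \notin O$. Thus $S$ is defined by applying $\forall k \exists m$ to a tame relation. It is therefore $\Sigma^1_1$ and, by Lemma \ref{lem:root}, $\Sigma^0_3$ in the $\theta$th jump. By Theorem \ref{thm:main} it is a degree spectrum.
\end{proof}

\subsection{Unions of cones}

\conethm*

\begin{proof}
Let $C$ be the class of hyperimmune-free sets computing $A$ or $B$. It is arithmetic in $A \oplus B$. If $A$ and $B$ have the same hyperdegree, then $A \oplus B \in L_{\omega_1^X}[X]$ for every $X \in C$, and Theorem \ref{thm:trace} applies.

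Conversely, let $C$ be the hyperimmune-free part of $\Spec(\mc{M})$. Since $A$ computes a copy of $\mc{M}$, the class $\{X \in C : A \nleq_T X\}$ is $\Sigma^1_1(A)$. It contains $B$, and all of its members compute $B$. By Kreisel's basis theorem relativized to $A$ (see \cite{Sac}), a set computable from every member of a non-empty $\Sigma^1_1(A)$ class is hyperarithmetic in $A$. So $B$ is hyperarithmetic in $A$, and symmetrically $A$ is hyperarithmetic in $B$.
\end{proof}

\section{The classification theorems}\label{sec:main}

\mainthm*

\begin{proof}
Every function computable from a set outside $S$ is majorized by a hyperarithmetic function. Only meager many sets have their principal function majorized by a member of a given countable family. So $S$ is comeager, and the condition is necessary by Proposition \ref{prop:necessary}.

Conversely, suppose that $S$ satisfies the condition. By Proposition \ref{prop:represent}, $S$ is the upward closure of a class $P = \{Z : \Phi^Z \cong \mc{N}\}$, which is non-empty because $S$ is. Let $\mc{M}$ be given by Theorem \ref{thm:all-levels}. Then $S \subseteq \Spec(\mc{M})$. Given $X \notin S$, choose a level $J$ as in Definition \ref{def:dominated}. If $X$ computed a copy of $\mc{M}$, then $J(X)$ would compute a member of $P$, contradicting $J(X) \notin S$. Hence $\Spec(\mc{M}) = S$.

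A $\Delta^1_1$ class is tame, so it satisfies the condition by Lemma \ref{lem:root}.
\end{proof}

\tracethm*

\begin{proof}
Write $\mathbb{A}_X$ for the admissible set $L_{\omega_1^X}[X]$. We use standard facts about admissible sets from \cite{Bar}.

\medskip
\noindent\textit{(1) implies (2).} Each $X \in C$ computes a copy of $\mc{M}$, and $\SR(\mc{M}) < \omega_1^X$. So the canonical Scott sentence $\chi$ of $\mc{M}$ belongs to $\mathbb{A}_X$ \cite{Nad,Bar}. As a set, $\chi$ depends only on the isomorphism type of $\mc{M}$. Replacing its quantifiers by unions and intersections over $\N$ gives, for each $k$, a Borel code for $\{Y : \Psi_k^Y \cong \mc{M}\}$. Take the union over $k$, and intersect with a fixed computable code for the hyperimmune-free sets. The resulting code for $C$ is obtained from $\chi$ by a primitive recursive set operation with parameter $\omega$. It therefore belongs to $\mathbb{A}_X$ for all $X \in C$.

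\medskip
\noindent\textit{(2) implies (1).} Let $c$ be the code. Choose $X_0 \in C$ for which $\alpha = \omega_1^{X_0}$ is least. Let $\mc{K}$ be the structure $(K,\in)$, where $K$ is the transitive closure of $\{c\} \cup \omega$. We take codes to be ordered pairs, so that $c$ is the only maximal element of $\mc{K}$. Every $X \in C$ has a $\Delta^1_1(X)$ copy of $\mc{K}$. Both $c$ and a Scott sentence for $\mc{K}$ lie in $\mathbb{A}_{X_0}$, so $C$ and the class of copies of $\mc{K}$ are $\Delta^1_1(X_0)$.

We first bound the difficulty of defining these copies. Use the standard $\Pi^1_1$ set of indices for $\Delta^1_1(X)$ relations, together with the associated $\Sigma^1_1$ and $\Pi^1_1$ definitions \cite[4D.2]{Mos}. The relation ``$e$ is a $\Delta^1_1(X)$ index for a copy of $\mc{K}$'' is $\Pi^1_1(X_0)$. By the selection theorem \cite[4B.5]{Mos}, a $\Delta^1_1(X_0)$ function chooses such an index for each $X \in C$. From the chosen index we get an $X$-computable array of trees $(T_{x,y})_{x,y \in \N}$, where $T_{x,y}$ is ill-founded exactly when $(x,y)$ is an edge of the copy. As $X$ ranges over $C$, the trees belonging to non-edges form a $\Sigma^1_1(X_0)$ set. Their ranks are therefore less than some infinite $\beta < \alpha$.

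Regard every $Z \in 2^\N$ as coding a tuple $(X,(T_{x,y})_{x,y},w,v)$ consisting of a set, an array of trees, and two binary relations on $\N$. Let $w^+$ be $w$ with a new greatest element. Let $\mc{G}^Z$ be the directed graph on $\N$ whose edges are the pairs with $\rk(T_{x,y}) > \beta$. Call $Z$ \emph{correct} if $w \cong \beta$ and $\mc{G}^Z \cong \mc{K}$.

Consider the statement that there is a directed graph on $\N$ such that:
\begin{itemize}
\item for each edge $(x,y)$ there is a strictly order-preserving map from $D(w^+)$ to $T_{x,y}$;
\item for each non-edge $(x,y)$ there is such a map from $T_{x,y}$ to $D(w)$;
\item reading the graph as a membership relation, there is an assignment of truth values to the subcodes of its maximal element which evaluates the clopen codes at $X$, respects unions and intersections, and makes the whole code true.
\end{itemize}
This statement is $\Sigma^1_1$. Let $V^Z$ be a tree, uniformly computable from $Z$, which is ill-founded exactly when it holds. If $Z$ is correct, the first two clauses say that the graph is $\mc{G}^Z$, so $V^Z$ is ill-founded exactly when $X \in C$. The correct $Z$ with $X \notin C$ form a $\Sigma^1_1(X_0)$ class. So there is an infinite $\gamma < \alpha$ with $\rk(V^Z) < \gamma$ for all of them.

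Let $\Phi^Z$ consist of infinitely many isolated points and the following, in separate sorts:
\begin{itemize}
\item the relations $w$ and $v$;
\item the set $\N$, with the tree $T'_{x,y} \times D(w^+)$ attached to each pair $(x,y)$, where $T'_{x,y}$ is obtained by gluing $T_{x,y}$ and $D(w)$ at their roots;
\item the tree $V^Z \times D(v)$.
\end{itemize}
This defines a structure functional. If $w \cong \beta$, then the tree attached to $(x,y)$ has rank $\beta+1$ when $(x,y)$ is an edge of $\mc{G}^Z$, and rank $\beta$ otherwise. If $Z$ is correct and $v \cong \gamma$, then the last tree has rank $\gamma$ exactly when $X \in C$. By Lemma \ref{lem:fat}(1), there is thus a structure $\mc{N}$ such that
\[ \Phi^Z \cong \mc{N} \Longleftrightarrow Z \text{ is correct, } v \cong \gamma, \text{ and } X \in C. \]
The structure $\mc{N}$ is assembled from $\mc{K}$, the ordinals $\beta$ and $\gamma$, and the trees $D(\beta)$, $D(\beta+1)$, and $D(\gamma)$. Recursion on these well-founded objects produces a Scott sentence for $\mc{N}$ in $\mathbb{A}_{X_0}$, so $\SR(\mc{N}) < \alpha$.

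Let $\mc{M}$ be the structure $\mc{L}(\varnothing)$ that Theorem \ref{thm:lock} gives for $\Phi$ and $\mc{N}$. Then $\SR(\mc{M}) < \alpha$. Each $X \in C$ computes a suitable array of trees, and computes copies of $\beta$ and $\gamma$. So it computes some $Z$ with $\Phi^Z \cong \mc{N}$, and hence a copy of $\mc{M}$. Conversely, a hyperimmune-free set that computes a copy of $\mc{M}$ computes such a $Z$. It then computes a member of $C$, and so belongs to $C$.
\end{proof}

\end{document}
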